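\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\title{Many Circuit Double Covers from the Cycle Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Hu\v{s}ek and \v{S}\'amal proved that a connected 3-edge-colorable cubic graph with $n$
  vertices has at least $2^{n/2-1}$ circuit double covers. Their proof analyzes the linear
  system behind OpenAI's proof of the cycle double cover conjecture. We replace it by an
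  explicit injection, defined on the cycles that avoid a fixed vertex and verified in a few
  lines. We also give a short proof of their exponential bound for 3-edge-connected cubic
  graphs of girth at least 16. This proof applies to all connected bridgeless cubic graphs
  of girth at least 11.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $G=(V,E)$ is a connected cubic graph with $n$ vertices, and hence with $3n/2$
edges. Parallel edges are allowed and loops are not. The set of the three edges at a vertex
$v$ is $E(v)$. An edge set \emph{avoids} $v$ if it is disjoint from $E(v)$. The \emph{sum}
$A+B$ of two edge sets is their symmetric difference.

\begin{definition}[Cycles and circuits]
  A \emph{cycle} is a set of edges, possibly empty, that has even degree at every vertex.
  A \emph{circuit} is the edge set of a connected 2-regular subgraph.
\end{definition}

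A sum of cycles is a cycle. Since $G$ is cubic, each of its cycles is a vertex-disjoint
union of circuits in a unique way. We use the textbook fact that the cycle space of a graph
with $n'$ vertices, $m'$ edges and $c\ge1$ components has dimension $m'-n'+c$. Such a graph
therefore has
\begin{equation}\label{eq:cycles}
  \text{at least } 2^{m'-n'+1} \text{ cycles.}
\end{equation}

\begin{definition}[Double covers]
  A list of $k$ cycles in which each edge of $G$ appears exactly twice is a
  \emph{$k$-cycle double cover} ($k$-CyDC). An unordered family of circuits with the same
  property is a \emph{circuit double cover} (CiDC).
\end{definition}

Splitting the members of a CyDC into their circuits produces a CiDC. Different CyDCs may
produce the same CiDC, and this is the difficulty in counting the latter.

Szekeres~\cite{szekeres} and Seymour~\cite{seymour} conjectured that a CiDC exists whenever
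$G$ has no bridge. OpenAI~\cite{openai} announced a proof in July 2026; see the accounts by
Oum~\cite{oum} and Geelen~\cite{geelen}. A quantitative version had been proposed earlier.

\begin{conjecture}[Hu\v{s}ek, \v{S}\'amal~\cite{hs23}]\label{conj:many}
  If $G$ is bridgeless, then the number of its CiDCs is at least $2^{n/2-1}$.
\end{conjecture}

The bound is attained by Klee graphs~\cite{hs23}. The main result of~\cite{hs} confirms the
conjecture for 3-edge-colorable graphs, and our main purpose is to give it an elementary
proof.

\begin{theorem}[Hu\v{s}ek, \v{S}\'amal~{\cite[Theorem~1.7]{hs}}]\label{thm:col}
  If $G$ is 3-edge-colorable, then the number of its CiDCs is at least $2^{n/2-1}$.
\end{theorem}

The other lower bound on CiDCs in~\cite{hs}, Theorem~1.8 there, is $2^{\Omega(n)}$ for
3-edge-connected graphs of girth at least 16. We prove it with both hypotheses relaxed.

\begin{theorem}\label{thm:girth}
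  If $G$ is bridgeless and has girth $g$, then the number of its CiDCs is at least
  $2^{(2/7-3/g)n}$. In particular, it is at least $2^{n/77}$ when $g\ge11$.
\end{theorem}

The planarity criterion and the results on 5-CyDCs in~\cite{hs} are not treated here.

\paragraph{A technical overview}
Both proofs assign a CiDC to every cycle $X$ of a large subgraph of $G$, and then ask how
much the CiDC remembers about $X$. For Theorem~\ref{thm:col} the subgraph is $G$ minus a
vertex. The CiDC is given by a formula, and it determines $X$. The whole proof consists of
Sections~\ref{sec:constr} and~\ref{sec:col}, and it uses no outside result
except~\eqref{eq:cycles}. For Theorem~\ref{thm:girth}, proved in Section~\ref{sec:girth},
the CiDC determines $X$ up to a sum of its circuits, and large girth leaves few such sums.
The only further result quoted without proof is the 8-flow theorem.

\paragraph{Relation to earlier work}
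The 4-CyDC in Observation~\ref{obs:four} is classical. It shows that, in a graph with a
nowhere-zero 4-flow, any given cycle is a member of some 4-CyDC. This result is credited
in~\cite{hzz} to Goddyn~\cite{goddyn} and Zhang; see~\cite[Lemma~3.5.6]{zhang}.
The covers counted in~\cite{hs} are the same ones, but they are reached differently. There,
labeled covers are put in bijection with solutions of a linear system, the rank of the
system is computed from its annihilator flows, and embedding schemes are used to decide
when two solutions give the same CiDC. Our contribution is to index the covers by cycles
and to check injectivity directly (Observation~\ref{obs:inj}). This makes all three steps
unnecessary.

In the proof of Theorem~\ref{thm:girth}, the passage from a flow to a cover
(Observation~\ref{obs:lift}) is due to OpenAI~\cite{openai}, and we include a proof. The
plan of applying it to many flows comes from~\cite{hs}, as do the family of flows we use
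\cite[Observation~3.6]{hs} and the bound $3n/g$ on the number of circuits. The new step is
to count subsets of the circuits of a CiDC, where~\cite{hs} counts their proper
8-colorings. As a result we do not need the theorem of DeVos, Langhede, Mohar and
\v{S}\'amal on the number of flows, without which the argument of~\cite{hs} requires
girth~28.

\section{The construction}\label{sec:constr}

Fix a proper coloring of the edges of $G$ with colors $1,2,3$. Put $B_0=\emptyset$, and for
$i\in\{1,2,3\}$ let $B_i$ be the set of edges whose color is not $i$. Each of $B_1,B_2,B_3$
has degree two at every vertex, and each is the sum of the other two. Thus
$B_0,\dots,B_3$ are cycles, and
\begin{equation}\label{eq:span}
  \text{if $B_i+B_j$ avoids some vertex, then $i=j$.}
\end{equation}

\begin{observation}\label{obs:four}
  For every cycle $X$, the list $(X+B_0,\ X+B_1,\ X+B_2,\ X+B_3)$ is a 4-CyDC.
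\end{observation}

\begin{proof}
  Each edge lies in two of the sets $B_0,\dots,B_3$ and outside the other two. Adding $X$
  either keeps these two pairs or exchanges them.
\end{proof}

Let $\calD(X)$ be the CiDC formed by the circuits of these four cycles.

\begin{observation}\label{obs:inj}
  Let $X$ and $Y$ be cycles with $\calD(X)=\calD(Y)$. If $X+Y$ avoids some vertex,
  then $X=Y$.
\end{observation}

\begin{proof}
  Suppose that $X+Y$ avoids $u$, and let $uv$ be an edge. Take a circuit $C$ of the common
  cover that contains $uv$. Then $C\subseteq X+B_i$ and $C\subseteq Y+B_j$ for some $i$
  and~$j$. As $G$ is cubic, neither of these two cycles has an edge at $u$ or at $v$ outside
  $C$. So their sum
  \[
    (X+Y)+(B_i+B_j)
  \]
  avoids both $u$ and $v$. At $u$ this says that $B_i+B_j$ avoids $u$, so $i=j$
  by~\eqref{eq:span}. At $v$ it now says that $X+Y$ avoids $v$. Since $G$ is connected,
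  $X+Y$ avoids every vertex, that is, $X=Y$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{3-edge-colorable graphs}\label{sec:col}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
  Fix a vertex $r$. The graph $G-r$ has $n-1$ vertices and $3n/2-3$ edges, so
  by~\eqref{eq:cycles} it has at least $2^{n/2-1}$ cycles. The sum of any two of them avoids
  $r$. By Observation~\ref{obs:inj}, the map $X\mapsto\calD(X)$ is injective on these cycles.
\end{proof}

For example, if $G=K_4$, then $G-r$ has two cycles. The empty one gives the cover by three
4-circuits, and the triangle gives the cover by four triangles.

\subsection{Graphs of large girth}\label{sec:girth}

Here a flow takes the place of the edge-coloring. A \emph{nowhere-zero $\Z_2^3$-flow} is a
map $f:E\to\Z_2^3\setminus\{0\}$ whose three values at each vertex sum to zero.

\begin{theorem}[Jaeger~\cite{jaeger}, Kilpatrick~\cite{kilpatrick}]\label{thm:8flow}
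  If $G$ is bridgeless, then it admits a nowhere-zero $\Z_2^3$-flow.
\end{theorem}

The proof of the next statement is OpenAI's, in notation close to Oum's~\cite{oum}. We have
only shortened the parity check at a vertex.

\begin{observation}[OpenAI~\cite{openai}]\label{obs:lift}
  For every nowhere-zero $\Z_2^3$-flow $f$ on $G$ there is an 8-CyDC $(C_i)_{i\in\Z_2^3}$
  such that $f(e)=i+j$ whenever $e\in C_i\cap C_j$ and $i\ne j$.
\end{observation}

\begin{proof}
  The three flow values at a vertex $v$ are the nonzero vectors of a 2-dimensional subspace
  $W_v$. For $e\in E(v)$, choose one of the other two edges at $v$ and let $a_{v,e}$ be its
  flow value. Consider the following system, with unknowns $t_v\in\Z_2^3$ and
  $\eps_e\in\Z_2$:
  \begin{equation}\label{eq:system}
    t_u+t_v+\eps_e f(e)=a_{u,e}+a_{v,e}\qquad\text{for each edge } e=uv.
  \end{equation}
  Given a solution, the pair $P_e=t_v+a_{v,e}+\{0,f(e)\}$ is the same for both ends $v$
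  of~$e$, and its two elements sum to $f(e)$. The three pairs at $v$ are the three
  2-element subsets of $t_v+(W_v\setminus\{0\})$, so every $i\in\Z_2^3$ lies in none or two
  of them. Hence the sets $C_i=\{e: i\in P_e\}$ form the required cover.

  To see that a solution exists, we check that no combination of the equations reads $0=1$.
  A combination is obtained by taking the standard inner product of the equation of each
  edge $e$ with a vector $h_e\in\Z_2^3$, and adding. Its left side vanishes exactly when
  $\ip{h_e}{f(e)}=0$ for all $e$ and $\sum_{e\in E(v)}h_e=0$ for all $v$. Assume this. The
  right side is
  \begin{equation}\label{eq:rhs}
    \sum_{v\in V}\ \sum_{e\in E(v)}\ip{h_e}{a_{v,e}}.
  \end{equation}
  Fix $v$, and write $E(v)=\{e_1,e_2,e_3\}$ and $W_v^\perp=\{0,w\}$. For $e\in E(v)$ the
  vectors $f(e)$ and $a_{v,e}$ span $W_v$, so $\ip{h_e}{a_{v,e}}=1$ if and only if
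  $h_e\notin\{0,w\}$. Moreover, $w$ occurs an even number of times among
  $h_{e_1},h_{e_2},h_{e_3}$. Indeed, if $h_{e_1}=w$, say, then $h_{e_2}=h_{e_3}+w$ is
  orthogonal to both $f(e_2)$ and $f(e_3)$, which forces $\{h_{e_2},h_{e_3}\}=\{0,w\}$.
  So the inner sum in~\eqref{eq:rhs} counts, modulo two, the edges $e\in E(v)$ with
  $h_e\neq0$. Each such edge is counted at both of its ends, and~\eqref{eq:rhs} is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
  Take a flow $f$ from Theorem~\ref{thm:8flow}. Some nonzero vector $z$ is its value on at
  most one seventh of the edges. Deleting these edges leaves a graph $H$ with $n$ vertices
  and at least $9n/7$ edges. By~\eqref{eq:cycles}, $H$ has at least $2^{2n/7}$ cycles.
  Fix a coordinate in which $z$ equals $1$, and let $F$ be the set of edges on which $f$
  has a $1$ in this coordinate.

  Let $X$ be a cycle of $H$. Adding $z$ to $f$ on the edges of $X$ gives another
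  nowhere-zero flow, which has a $1$ in the fixed coordinate exactly on $F+X$. Choose a
  cover $(C_i)$ for this flow as in Observation~\ref{obs:lift}, and let $\calD'(X)$ be the
  CiDC formed by its circuits. An edge lies in $F+X$ if and only if exactly one of its two
  labels $i,j$ has a $1$ in the fixed coordinate. Thus $F+X$ is the sum of the four cycles
  $C_i$ whose labels have a $1$ there. In particular,
  \[
    F+X\ \text{ is a sum of circuits of }\ \calD'(X).
  \]
  The circuits of a CiDC have total length $3n$, so there are at most $3n/g$ of them, and
  they have at most $2^{3n/g}$ different sums. Hence each CiDC equals $\calD'(X)$ for at
  most $2^{3n/g}$ cycles $X$, and $G$ has at least $2^{2n/7-3n/g}$ CiDCs. Finally,
  $2/7-3/11=1/77$.
\end{proof}

For 3-edge-connected graphs, the proof in~\cite{hs} yields $1/2-(3/g)\log_2 6$ as the
coefficient of $n$ in the exponent. Our coefficient $2/7-3/g$ is the larger of the two for
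$g\le22$, and theirs is larger for $g\ge23$. Neither argument settles
Conjecture~\ref{conj:many} for graphs that are not 3-edge-colorable.

\end{document}
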